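# Unpredictability, Dimension and a Sharp Bound for the Basin Entropy

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The basin entropy measures how hard it is to predict the final state of a multistable system. It is usually described through three ingredients: the size of the basin boundary, its uncertainty exponent $\alpha$ and the number of attractors. We prove that the second ingredient limits what the third can contribute. For randomly placed square boxes in the plane, the lower limit of the boundary basin entropy at small scales is at most $(2-\alpha)/[\alpha(1+\alpha)]$, however many attractors coexist. We find the corresponding bound in every dimension and show, by means of explicit maps with Wada basins, that it is optimal. This turns the $\log 2$ criterion for fractality into a sharp lower bound on the dimension of the boundary. We also identify the decay exponent of the basin entropy for arbitrary basins, riddled ones included.

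---

When Henri Poincaré (1854-1912) wanted to explain how chance can arise from deterministic laws, one of his examples was the roulette wheel [1]. The initial push decides whether the outcome is red or black, but the pushes leading to each color alternate too finely for a hand to choose between them. What makes the game unpredictable is the geometry of two sets of initial conditions.

Today we call such sets basins of attraction, or exit basins in open Hamiltonian systems. The classical measure of their intricacy is the uncertainty exponent $\alpha$ [2], which equals one for a smooth boundary and is smaller for a fractal one. As Sanjuán has stressed [3], this number does not settle which of two pictures of basins is more unpredictable. It hardly separates riddled basins from one another, and it does not register the Wada property [4], by which three or more basins share a single boundary.

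The basin entropy $S_b$ was introduced by Daza, Wagemakers, Georgeot, Guéry-Odelin and Sanjuán [5] to make such comparisons. It is the mean entropy of the outcome in a box of side $\varepsilon$. The mean over the boxes that meet the boundary is the boundary basin entropy $S_{bb}$. Assuming that the $m$ outcomes in each boundary box are equally likely, they obtained for a single boundary

$$S_b\simeq C\,\varepsilon^{\alpha}\log m,\qquad S_{bb}\simeq\log m, \tag{1}$$

where $C$ measures the size of the boundary. These are the three ingredients discussed in [3]. The same work gave the $\log 2$ criterion: if $S_{bb}>\log 2$, the boundary is fractal.

Since then, Puy et al. [6] have obtained a more sensitive test by comparing $S_{bb}$, computed with randomly placed disks, with its value $0.4395\ldots$ for a straight boundary. Gusso and de Mello [7] have estimated dimensions numerically from the scaling of the basin entropy, and Eq. (1) has become the basis of a classification of basins [8]. However, the tests of [5,6] do not say how large the dimension must be, and Eq. (1) rests on equiprobability. Here we establish relations between these quantities that need no such hypothesis and that, to our knowledge, are new.

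We begin with the definitions. Let $\Omega=(0,1)^d$ be the region of initial conditions and let $|\cdot|$ denote volume. The *color* $c(x)\in\{1,2,\dots\}$ labels the final state of $x$. We assume only that $c$ is measurable and that at least two basins have positive volume. If the colors fill fractions $p_j$ of a box $Q$, its entropy is

$$h(Q)=\sum_j\eta(p_j),\qquad \eta(p)=-p\log p,$$

with natural logarithms.

The boundary $B$ consists of the points of $\Omega$ all of whose neighborhoods meet at least two basins in positive volume. It is closed in $\Omega$ and contains no interior point of a basin, so a lower bound on its dimension also holds for the usual topological boundary. After changing $c$ on a null set, we may take it to be constant on each component of $\Omega\setminus B$.

Our boxes $Q_y=y+[0,\varepsilon]^d$ are cubes, as in [5], placed uniformly at random, as in [6]. Put

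$$E(\varepsilon)=\int_{Q_y\subset\Omega}h(Q_y)\,dy,\qquad f(\varepsilon)=\big|\{y:Q_y\subset\Omega,\ Q_y\cap B\neq\emptyset\}\big|.$$

Apart from a null set of positions, the boxes counted by $f$ are those containing more than one color. Therefore

$$S_b=\frac{E(\varepsilon)}{(1-\varepsilon)^d},\qquad S_{bb}=\frac{E(\varepsilon)}{f(\varepsilon)}.$$

The uncertainty exponent is $\alpha=\sup\{s\in[0,1]:f(\varepsilon)=O(\varepsilon^s)\}$. Since $f$ differs by $O(\varepsilon)$ from the volume of $B+[-\varepsilon,0]^d$, we have $\alpha=\min(1,d-D)$, where $D$ is the upper box-counting dimension of $B$.

We also need the volume of initial conditions whose outcome changes under a displacement $r$ along a coordinate axis:

$$U_i(r)=\big|\{x:\ x,\,x+re_i\in\Omega,\ c(x)\ne c(x+re_i)\}\big|,\qquad U=\sum_{i=1}^dU_i.$$

Our first result bounds the basin entropy on both sides by this quantity. The number of attractors, which may be infinite, does not appear.

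**Theorem 1.** *For every $0<\varepsilon<1$ and every $i$,*

$$\tfrac12U_i(\varepsilon/2)-d\,\varepsilon\ \le\ E(\varepsilon)\ \le\ \int_0^\varepsilon U(r)\Big(\frac1r-\frac1\varepsilon\Big)dr. \tag{2}$$

*In particular, for $0<s\le1$, we have $S_b(\varepsilon)=O(\varepsilon^s)$ if and only if $U(r)=O(r^s)$.*

*Proof.* For the upper bound we may assume that there are finitely many colors. Indeed, merging all colors $j\ge N$ does not increase $U$, and the entropy of the merged coloring increases to $h(Q)$ as $N\to\infty$.

Consider first an interval $J$ of length $\varepsilon$, divided into $N$ colored sets $A_j$ of measures $m_j>0$. Take $0<\delta<\min m_j$ and define

$$P(A)=\iint_{x,x'\in A,\ x<x'}\min\Big(\frac1{x'-x},\frac1\delta\Big)\,dx\,dx'.$$

For $m\ge\delta$, direct integration gives $P([0,m])=m\log(m/\delta)+\delta/2$. The map $x\mapsto|A_j\cap(-\infty,x]|$ is nondecreasing, does not increase distances, and sends Lebesgue measure on $A_j$ to Lebesgue measure on $[0,m_j]$. Hence $P(A_j)\le P([0,m_j])$, an elementary case of the Riesz rearrangement inequality. It follows that

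$$P(J)-\sum_jP(A_j)\ \ge\ \sum_jm_j\log\frac{\varepsilon}{m_j}-\frac{(N-1)\delta}{2}.$$

The left side is an integral over pairs of different colors. Bounding its kernel by $1/(x'-x)$ and letting $\delta\to0$, we get

$$\varepsilon\,h(J)\le\int_0^\varepsilon\big|\{x:\ x,\,x+r\in J,\ c(x)\neq c(x+r)\}\big|\,\frac{dr}{r}. \tag{3}$$

Next we use the standard tensorization of entropy [9]. Let $X$ be uniform in a box $Q$, let $Y=c(X)$, and write $X_{-i}$ for all the coordinates except $X_i$. The coordinates are independent and determine $Y$, so the chain rule for mutual information gives

$$h(Q)=\sum_iI(X_i;Y,X_1,\dots,X_{i-1})\le\sum_iI(X_i;Y,X_{-i})=\sum_i\mathrm H(Y\mid X_{-i}).$$

The last conditional entropy is the mean entropy of the segments that cross $Q$ in the direction $e_i$. Applying (3) to each segment,

$$h(Q)\le\varepsilon^{-d}\sum_i\int_0^\varepsilon\big|\{x:\ x,\,x+re_i\in Q,\ c(x)\neq c(x+re_i)\}\big|\,\frac{dr}r.$$

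A given pair $x,\,x+re_i$ lies in $Q_y$ for a set of admissible positions $y$ of volume at most $\varepsilon^{d-1}(\varepsilon-r)$. Integration over $y$ proves the upper bound.

For the lower bound, note that $h(Q)\ge1-\sum p_j^2$, which is the probability that two independent points of $Q$ have different colors. Let $A$ be the set of $x\in Q$ for which $x'=x+\varepsilon e_i/2$ lies in $Q$ and has a different color from $x$. Every $z\in Q$ differs in color from $x$ or from $x'$, and these two points lie in opposite halves of $Q$. Thus $1-\sum p_j^2\ge|A|/\varepsilon^d$.

If $x$ is farther than $\varepsilon$ from $\partial\Omega$, the pair $x,x'$ lies in $Q_y\subset\Omega$ for a set of $y$ of volume $\varepsilon^d/2$. The remaining points $x$ have volume at most $2d\varepsilon$. Integration over $y$ proves the lower bound, and the last assertion follows from (2). ∎

This already has a consequence for riddled basins whose boundary has positive volume. There $\alpha=0$, and Eq. (1) suggests a basin entropy independent of the scale. In fact, with finitely many attractors, Lebesgue's density theorem and bounded convergence force $S_b\to0$. Theorem 1 shows that the decay exponent of $S_b$ is always that of $U$, whether or not it agrees with the codimension of the boundary. Exponents defined through pairs of points have been studied for riddled and intermingled basins in [10,11].

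We now come to the main result. Define

$$M_d(t)=\frac{1}{t(1+t)}\prod_{k=2}^d\frac{k-t}{k-1},\qquad 0<t\le1.$$

This function decreases strictly from infinity to $M_d(1)=1/2$. In the plane it is $M_2(t)=(2-t)/[t(1+t)]$.

**Theorem 2.** *Suppose that $\alpha>0$. For all $0<t<\alpha$ and $0<L<1$,*

$$\int_0^LS_{bb}(\varepsilon)\,\frac{f(\varepsilon)}{\varepsilon^{1+t}}\,d\varepsilon\ \le\ M_d(t)\int_0^L\frac{f(\varepsilon)}{\varepsilon^{1+t}}\,d\varepsilon. \tag{4}$$

*Consequently, for any number of attractors,*

$$\liminf_{\varepsilon\to0}S_{bb}(\varepsilon)\le M_d(\alpha). \tag{5}$$

*When $d=2$ we also have, at each scale,*

$$E(\varepsilon)\le\int_0^\varepsilon f(r)\Big(\frac2r-\frac3\varepsilon\Big)dr, \tag{6}$$

*so that (5) holds with the upper limit in place of the lower limit whenever $f(\varepsilon)\sim C\varepsilon^\alpha$ with $C>0$.*

*Proof.* The idea is to pass from segments to cubes through boxes with unequal sides. For $a\in[0,1)^d$, let $F(a)$ be the volume of the set of $y$ such that $y+\prod_i[0,a_i]$ lies in $\Omega$ and meets $B$.

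We claim that $F$ is concave in each variable separately. Write $F(a)=\prod_i(1-a_i)-V(a)$, where $V$ measures the positions at which the box lies in $\Omega\setminus B$. Fix $y_j$ and $a_j$ for all $j\ne i$. The values of the $i$th coordinate at which the closed cross-section of the box lies in $\Omega\setminus B$ form an open set. If its component intervals have lengths $\ell_n$, its contribution to $V$ is $\sum_n(\ell_n-a_i)_+$. This is convex in $a_i$, and integration over the $y_j$ proves the claim.

For $I\subset\{1,\dots,d\}$, let $F_I(\varepsilon)$ be the value of $F$ when $a_i=\varepsilon$ for $i\in I$ and $a_i=0$ otherwise. The full set of indices gives $f$. A segment whose ends have different colors meets $B$, so $U_i\le F_{\{i\}}$.

Let $I$ have $k\ge2$ elements and let $0<\lambda<1$. We apply concavity to each of the $k$ sides in turn, writing $\lambda\varepsilon=\lambda\cdot\varepsilon+(1-\lambda)\cdot0$. Discarding the nonnegative terms in which two or more of these sides vanish, we obtain

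$$F_I(\lambda\varepsilon)\ge\lambda^kF_I(\varepsilon)+\lambda^{k-1}(1-\lambda)\sum_{i\in I}F_{I\setminus\{i\}}(\varepsilon). \tag{7}$$

Without the last sum, this is a familiar scaling property of parallel volumes, going back to Kneser (see [12]). That sum is what gives the sharp constant.

Write $\widehat G=\int_0^LG(\varepsilon)\varepsilon^{-1-t}d\varepsilon$, the transform used for tube zeta functions [13]. Since $t<\alpha$, the number $\widehat f$ is finite. The transform of $F_I(\lambda\varepsilon)$ is at most $\lambda^t\widehat F_I$. Hence, if $\widehat F_I$ is finite, (7) gives

$$\lambda^{k-1}\sum_{i\in I}\widehat F_{I\setminus\{i\}}\le\frac{\lambda^t-\lambda^k}{1-\lambda}\,\widehat F_I.$$

By downward induction, all these transforms are finite. Letting $\lambda\to1$ yields

$$\sum_{i\in I}\widehat F_{I\setminus\{i\}}\le(k-t)\widehat F_I.$$

Let $T_k$ be the sum of $\widehat F_I$ over the sets with $k$ elements. Each set with $k-1$ elements is contained in $d-k+1$ of them, so $(d-k+1)T_{k-1}\le(k-t)T_k$. Combining these inequalities for $k=2,\dots,d$,

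$$\widehat U\le T_1\le\widehat f\ \prod_{k=2}^d\frac{k-t}{k-1}.$$

On the other hand, Theorem 1 gives

$$\widehat E\le\int_0^LU(r)\int_r^\infty\Big(\frac1r-\frac1\varepsilon\Big)\frac{d\varepsilon}{\varepsilon^{1+t}}\,dr=\frac{\widehat U}{t(1+t)}.$$

This proves (4). In particular, $\inf_{\varepsilon<L}S_{bb}(\varepsilon)\le M_d(t)$. Letting $L\to0$ and $t\to\alpha$ proves (5).

Finally, let $d=2$. Being bounded and separately concave, $F$ is locally Lipschitz in $(0,1)^2$, and so is $f$ in $(0,1)$. Differentiating (7) at $\lambda=1$ gives $U(r)\le2f(r)-rf'(r)$ almost everywhere. We insert this in (2) and integrate by parts, using $f(0^+)=0$, to obtain (6). If $f\sim C\varepsilon^\alpha$, the right side of (6) divided by $f(\varepsilon)$ tends to $2/\alpha-3/(1+\alpha)=M_2(\alpha)$. ∎

Theorem 2 can be read as a criterion for fractality. Let $\sigma=\liminf_{\varepsilon\to0}S_{bb}$. In any dimension, $\sigma>1/2$ implies $D>d-1$. The threshold cannot be lowered, because a flat boundary parallel to a face of the boxes has $S_{bb}=2\int_0^1\eta(p)\,dp=1/2$ for small $\varepsilon$. Above the threshold, the entropy bounds the dimension. In the plane, solving (5) for $\alpha$ gives

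$$D\ \ge\ 2-\frac{\sqrt{\sigma^2+10\sigma+1}-\sigma-1}{2\sigma}. \tag{8}$$

| $\sigma$ | $0.6$ | $\log2$ | $\log3$ | $\log10$ |
|---|---|---|---|---|
| $D$ is at least | $1.072$ | $1.129$ | $1.302$ | $1.541$ |

Thus a planar boundary that passes the $\log2$ criterion at all small scales has dimension at least $1.129$. Moreover, the equiprobability behind Eq. (1) cannot persist at small scales when $\log m>M_d(\alpha)$. For instance, three Wada basins in the plane cannot share their boundary boxes equally unless $D\ge1.302$.

It is natural to ask whether the basins of dynamical systems with finitely many attractors obey a better bound than arbitrary colorings. The next result shows that they do not.

**Theorem 3.** *For each $d\geq1$ there is a dense set of exponents $\alpha\in(0,1)$ with the following property. For every $\theta>0$ there is a map of the cube, with finitely many affine pieces and finitely many attracting fixed points, whose basins have the Wada property and uncertainty exponent $\alpha$, and for which the following limits exist and satisfy*

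$$0<\lim_{\varepsilon\to0}\varepsilon^{-\alpha}S_b(\varepsilon)<\infty,\qquad\lim_{\varepsilon\to0}S_{bb}(\varepsilon)>M_d(\alpha)-\theta.$$

*Hence $M_d$ is the smallest continuous function for which (5) is true.*

*Proof.* We start from a pattern like that of the Sierpiński carpet. Take an odd integer $b\ge3$ and an integer $1\le n<b/2$. Remove from the closed unit cube a central open cube, the *hole*, of side $\kappa=1-2n/b$. The remaining frame consists of $m=b^d-(b-2n)^d$ closed cubes of side $1/b$. Divide one of these into $2^d$ equal cubes, and call the cubes that now make up the frame *cells*.

Define $D\in(0,d)$ by requiring the $D$th powers of the sides of the cells to add up to one, that is, $b^D=m-1+2^{d-D}$. If $n=\lfloor b^\gamma\rfloor$ with $0<\gamma<1$, then $m\sim2dnb^{d-1}$ and $D\to d-1+\gamma$ as $b\to\infty$. The patterns with $D>d-1$ therefore give a dense set of values $\alpha=d-D$ in $(0,1)$. Fix one of them.

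Given a small $\delta>0$, replace every cell of side greater than $\delta$ by a scaled copy of the pattern, and repeat until none is left. We obtain a finite tiling by holes $H$ of sides $\ell_H>\kappa\delta$ and cells of sides $\rho_w\le\delta$. Each replacement preserves the sum of the $D$th powers of the sides of the cells, so

$$\sum_w\rho_w^D=1,\qquad\sum_w\rho_w^d\le\delta^\alpha.$$

Put $W=\sum_H\ell_H^D$. Each complete generation of holes contributes $\kappa^D$, so $W\to\infty$ as $\delta\to0$.

The map contracts each hole towards its center by a factor $1/2$ and expands each cell homothetically onto the whole cube. Points common to several cells are assigned to one of them. There is one attractor for each hole. The basins are open, and the set of points that never enter a hole has zero volume. Every point of that set lies in arbitrarily small copies of the whole picture, so the set is the common boundary of all the basins. This is the Wada property.

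*Existence of the limits.* We use the renewal method, as Lalley did for self-similar sets [14]. Set $E=f=0$ for $\varepsilon\ge1$. A box inside a hole contributes nothing, and a box in the interior of a cell sees a scaled copy of the whole picture. Therefore, for $G=E$ and for $G=f$,

$$G(\varepsilon)=\sum_w\rho_w^d\,G(\varepsilon/\rho_w)+R_G(\varepsilon),$$

where $R_G\ge0$ comes from the boxes that meet a face of the tiling. Let $g(u)=1-(1-u)_+^d$. Sorting these boxes by the tile that contains their corner $y$, we find

$$R_f(\varepsilon)\le\sum_H\ell_H^d\,g(\varepsilon/\ell_H)+\sum_w\rho_w^d\,g(\varepsilon/\rho_w). \tag{9}$$

Also $R_E\le R_f\log N$, where $N$ is the number of holes. Both remainders are continuous and $O(\varepsilon)$, and $R_G=G>0$ for $\delta<\varepsilon<1$.

The function $Z(s)=e^{\alpha s}G(e^{-s})$ is locally bounded, vanishes for $s\le0$, and satisfies

$$Z(s)=\sum_w\rho_w^D\,Z\big(s-\log(1/\rho_w)\big)+z(s),\qquad z(s)=e^{\alpha s}R_G(e^{-s}).$$

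The key renewal theorem [15] states that $Z(s)\to\mu^{-1}\int_0^\infty z$, with $\mu=\sum\rho_w^D\log(1/\rho_w)$, provided that $z$ is directly Riemann integrable and the steps $\log(1/\rho_w)$ are not all multiples of one number. The first condition holds because $z$ is continuous and $O(e^{-(1-\alpha)s})$. The second holds because the sides $\rho_w$ include a power of $1/b$ and a power of $1/(2b)$, with $b$ odd.

Thus $\varepsilon^{-\alpha}E$ and $\varepsilon^{-\alpha}f$ have finite positive limits, $\alpha$ is indeed the uncertainty exponent, and

$$\lim_{\varepsilon\to0}S_{bb}=\frac{\int_0^1R_E(\varepsilon)\,\varepsilon^{-1-\alpha}d\varepsilon}{\int_0^1R_f(\varepsilon)\,\varepsilon^{-1-\alpha}d\varepsilon}. \tag{10}$$

*The denominator.* By (9), it is at most $(W+1)\Gamma$, where

$$\Gamma=\int_0^\infty\frac{g(u)}{u^{1+\alpha}}\,du=\frac d\alpha\int_0^1(1-u)^{d-1}u^{-\alpha}du=\frac{d!}{\alpha\prod_{k=1}^d(k-\alpha)}.$$

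*The numerator.* Let $q_H$ be the fraction of a box occupied by the hole $H$, and let $\tau=1-\sum q_H$ be the fraction occupied by cells. Different holes have different colors. Conditioning on whether a point lies in a hole cannot increase the entropy, so

$$h(Q)\ge\sum_Hq_H\log\frac{1-\tau}{q_H}\ge\sum_H\eta(q_H)-\tau. \tag{11}$$

The integral of $\tau$ over the positions of the box is at most the total volume of the cells, and hence at most $\delta^\alpha$.

The fraction $q_H$ is a product of $d$ trapezoidal functions of the coordinates of $y$, each with integral $\ell_H$. Direct integration gives $\int_{\mathbb R^d}\eta(q_H)\,dy=\ell_H^d\,\varphi(\varepsilon/\ell_H)$, where

$$\varphi(u)=d\cdot\begin{cases}u/2,&u\le1,\\ \log u+1/(2u),&u\ge1,\end{cases}\qquad \Phi:=\int_0^\infty\frac{\varphi(u)}{u^{1+\alpha}}\,du=\frac{d}{\alpha^2(1-\alpha^2)}.$$

Fix $K>1$. Call a hole *good* if $\ell_H\ge K\delta$ and its distance from $\partial\Omega$ exceeds $K\ell_H$. The other holes contribute to $W$ at most a constant $C_K$ independent of $\delta$, as we now check.

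- Holes with sides in an interval $[u,2u)$ are cut from cubes none of which contains another, because $b\ge3$. Together they contribute at most $1$. The holes with $\kappa\delta<\ell_H<K\delta$ therefore contribute at most $1+\log_2(K/\kappa)$.
- Holes with sides in $[2^{-j},2^{1-j})$ that are too close to $\partial\Omega$ lie in a layer of width $2(K+1)2^{-j}$. Since they are disjoint, their number is $O(K2^{j(d-1)})$. Their contributions are summable over $j$ because $D>d-1$.

If $H$ is good and $\ell_H/K<\varepsilon<K\ell_H$, then $\delta<\varepsilon<1$ and every box meeting $H$ lies in $\Omega$. We integrate (11) over $y$, and then over $\delta<\varepsilon<1$ with weight $\varepsilon^{-1-\alpha}$. Since $R_E=E$ in this range, keeping only the good holes and these scales shows that the numerator of (10) is at least

$$(W-C_K)\int_{1/K}^K\frac{\varphi(u)}{u^{1+\alpha}}\,du-\frac1\alpha.$$

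Choosing first $K$ large and then $\delta$ small, we make the ratio (10) exceed $\Phi/\Gamma-\theta$. The expressions above give $\Phi/\Gamma=M_d(\alpha)$. ∎

These results concern exact volume fractions in randomly placed cubic boxes. A fixed grid aligned with the boundary, or a small number of trajectories per box, can give other values. The bound (8) refers to the limit of small boxes, since no single resolution determines a dimension, and a small value of $S_{bb}$ does not certify that a boundary is smooth. The maps of Theorem 3 are discontinuous, and they approach the bound as their number of attractors grows. The best bounds for a prescribed number of attractors, for smooth invertible dynamics and for disk-shaped boxes remain open.

The ingredients of the basin entropy are therefore linked by a sharp inequality. When $\alpha>0$, adding attractors cannot keep the unpredictability of the boundary above $M_d(\alpha)$ at small scales, and Wada basins can come arbitrarily close to that value. Conversely, a large boundary basin entropy at small scales guarantees a definite minimum dimension of the boundary. Since Theorems 1 and 2 assume nothing about the equations of motion, they apply equally to dissipative oscillators, to chaotic scattering and to any other system whose initial conditions can be sorted by their outcome.
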